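# Square root growth of the Higgs field for solutions to the Kapustin-Witten equations on $\mathbb{R}^4$

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Taubes proved that the Higgs field of an SU(2) Kapustin-Witten solution on $\mathbb{R}^4$ either has commuting components or grows at least as fast as some power of the radius. The optimal power is shown here to be $\frac12$, endpoint included. The proof gives a sharp local bound for the commutators. The solutions with slower growth are classified, and those with square root growth are shown to have only two independent Higgs field components. The growth theorems use only a second order equation and hold in every dimension $n\ge2$. They also give a sharp Liouville theorem for harmonic maps.

## 1. Introduction

Fix an integer $n\ge 2$ and a finite dimensional real inner product space $\mathbb V$. Let $A$ be a smooth connection on $\mathbb R^n\times SU(2)$, and let $a$ be a smooth section of the associated $\mathbb V\otimes\mathfrak{su}(2)$ bundle. The subject of this paper is the equation

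$$\nabla_A^\dagger\nabla_A a+[a_c,[a,a_c]]=0. \tag{1.1}$$

Here $\{a_c\}$ are the components of $a$ in an orthonormal basis of $\mathbb V$, and repeated indices are summed. Nothing is assumed about the curvature of $A$. With $B_r$ denoting the ball $\{|x|\le r\}$, the size of $a$ is measured by the function $K\ge 0$ with

$$K^2(r)=\frac1{r^{n-1}}\int_{\partial B_r}|a|^2 . \tag{1.2}$$

The failure of the components to commute is measured by $|a\wedge a|^2=\sum_{b<c}|[a_b,a_c]|^2$.

Theorem 1.1 of Taubes [T] gives an unspecified $\varepsilon>0$, depending on $n$ and $\mathbb V$, such that either $a\wedge a=0$ or $\liminf_{r\to\infty}r^{-\varepsilon}K(r)>0$. The first theorem says that $\varepsilon$ can always be taken to be $\frac12$.

**Theorem 1.1**: *There is a number $\kappa$, depending only on $n$, such that every solution $(A,a)$ to (1.1) has the following properties.*

- *If $r>0$, then $|a\wedge a|^{3/2}\le\kappa\,r^{-1}K^2(r)$ on $B_{r/2}$.*
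- *Either $\liminf_{r\to\infty}r^{-1/2}K(r)>0$, or $a=v\,\Phi$ with $v\in\mathbb V$ constant and $\Phi$ an $\mathfrak{su}(2)$-valued function. In the latter case $a\wedge a=0$.*

The main examples have $n=4$, with $a$ a 1-form. Given $\tau\in[0,1]$, the Kapustin-Witten equations [KW] are

$$\begin{aligned}&(1-\tau)(F_A-a\wedge a)^+-\tau(d_Aa)^+=0,\\ &\tau(F_A-a\wedge a)^-+(1-\tau)(d_Aa)^-=0,\\ &d_A{*a}=0.\end{aligned}\tag{1.3}$$

These imply (1.1); see [T]. Every version of (1.3) holds if

$$F_A=a\wedge a,\qquad d_Aa=0,\qquad d_A{*a}=0, \tag{1.4}$$

and (1.4) makes sense in any dimension. The next theorem shows that the exponent $\frac12$ is optimal for each $n$ and each $\tau$. It also identifies the solutions to (1.3) with slower growth.

**Theorem 1.2**: *Let $z=x_1+ix_2$.*

- *For each $n\ge2$, there is a solution to both (1.4) and (1.1) on $\mathbb R^n$ with $a=a_1dx_1+a_2dx_2$, with $a\wedge a$ not identically zero, and with $4|z|\le|a|^2\le4(1+|z|^2)^{1/2}$. In particular, $r^{-1/2}K(r)$ has a finite, positive limit.*
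- *Suppose that $(A,a)$ obeys (1.3) and $\liminf_{r\to\infty} r^{-1/2}K(r)=0$. Then $a=\Phi\,dx_4$ after a rotation of $\mathbb R^4$. If $\tau\in\{0,1\}$, then $\nabla_Aa=0$. If $\tau\in(0,1)$, set*
$$\alpha_\tau=\frac{2\tau-1}{2\tau(1-\tau)},\qquad \beta_\tau=\frac{1-2\tau+2\tau^2}{2\tau(1-\tau)}.$$
*Then $(A-\alpha_\tau a,\ \beta_\tau\Phi)$ is gauge equivalent to the pull-back of a solution $(\mathcal A,\phi)$ of the monopole equation $F_{\mathcal A}=*d_{\mathcal A}\phi$ on $\mathbb R^3$.*

The solution in the first bullet is the well known fiducial solution of Hitchin's equations [GMN], [MSWW]. Its Higgs field has two components. The third theorem says that this is forced by the growth rate.

**Theorem 1.3**: *There exists $\delta>0$, depending only on $n$, with the following property. If $(A,a)$ obeys (1.1) and the sections $\{a_c\}$ span a real vector space of dimension at least 3, then $\liminf_{r\to\infty}r^{-1/2-\delta}K(r)>0$.*

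The proofs apply equally to the differential of a harmonic map. Cheng [C] proved that a harmonic map of sublinear growth from $\mathbb R^n$ to a Hadamard manifold is constant. For negatively curved targets, the next threshold is $r^{3/2}$.

**Theorem 1.4**: *Let $Y$ be a complete, simply connected Riemannian manifold with sectional curvature at most $-1$. Let $\Psi:\mathbb R^n\to Y$ be harmonic, and set $\mathcal D(r)=\sup_{B_r}\operatorname{dist}(\Psi,\Psi(0))$.*

- *If $\liminf_{r\to\infty} r^{-3/2}\mathcal D(r)=0$, then $\Psi$ is a linear function on $\mathbb R^n$ followed by a geodesic.*
- *If $\liminf_{r\to\infty} r^{-3/2-\delta}\mathcal D(r)=0$, then $\Psi$ factors through an orthogonal projection to a 2-plane.*

The exponent $\frac32$ is optimal. The correspondence of [D] turns the fiducial solution into a harmonic map to hyperbolic 3-space with $|d\Psi|$ a constant multiple of $|a|$ and with rank 2 at the origin. This is the map onto an ideal triangle from [HTTW].

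The last theorem determines which groups can replace SU(2) in the dichotomy.

**Theorem 1.5**: *Suppose that $n\ge3$, and consider (1.1) for a compact Lie group with Lie algebra $\mathfrak g$. If each simple ideal of $\mathfrak g$ is isomorphic to $\mathfrak{su}(2)$, then every solution has either $a\wedge a=0$ or $\liminf_{r\to\infty} r^{-1/2}K(r)>0$. Otherwise, there is a solution with $\mathbb V=\mathbb R^2$, with $|a|$ bounded, and with $a\wedge a$ not identically zero.*

The best values of $\kappa$ and $\delta$ are not determined here. No claim is made that the examples in Theorem 1.5 obey (1.3).

There are several related results. Nagy and Oliveira [NO] used the dichotomy of [T] to classify the finite energy solutions of (1.3) with $\tau\in(0,1)$ on $\mathbb R^4$ and $\mathbb R^3\times S^1$. Bleher [B] studied the dichotomy on ALE and ALF spaces, again with an unspecified exponent. The number $\frac12$ is also the least vanishing order of a $\mathbb Z/2$ harmonic spinor at a branch point; see [LPZ]. That fact rests on a monotone frequency function, whereas the frequency function for (1.1) need not be monotone. When $A$ is trivial, (1.1) contains the system $\Delta u=uv^2$, $\Delta v=vu^2$. Its threshold is linear growth, and counterparts of Theorems 1.1, 1.3 and 1.4 for it are in [NTTV], [ST] and [W].

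The main tool here is a maximum principle for a function of two points, in the tradition of [IL] and [AC]. The key observation is that the mixed Hessian of the logarithm of a two-point determinant has rank at most one.

Sections 2-4 prove Theorem 1.1. Section 5 proves Theorem 1.2, Section 6 proves Theorem 1.3, and Section 7 proves Theorems 1.4 and 1.5.

Throughout, $c_0$ denotes a number greater than 1 that depends only on $n$; it can change from line to line. The inner product on $\mathfrak{su}(2)$ is $-\frac12\operatorname{trace}(\xi\eta)$. The symbol $\Delta$ denotes the sum of the second (covariant) derivatives in the coordinate directions.

## 2. The two-point function w

This section introduces a function on $\mathbb R^n\times\mathbb R^n$ that measures the linear independence of two components of $a$, and bounds it near the diagonal.

### a) A more general setting

Let $E\to\mathbb R^n$ be a real vector bundle with an inner product and a metric connection $\nabla$. For $\xi,\eta$ in the same fiber, write
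$$J(\xi,\eta)=\big(|\xi|^2|\eta|^2-\langle\xi,\eta\rangle^2\big)^{1/2}$$
for the norm of their exterior product. Let $a$ be a section of $\mathbb V\otimes E$, and put $a(v)=a_cv_c$ for $v\in\mathbb V$. Assume that there is an endomorphism $M$ of $E$ such that

$$\Delta a(v)=Ma(v)\quad\text{and}\quad\langle M\xi,\xi\rangle\ge\sum_cJ(a_c,\xi)^2\qquad\text{for all } v \text{ and } \xi. \tag{2.1}$$

Solutions to (1.1) obey (2.1) with $M\xi=[a_c,[\xi,a_c]]$, because $|[\xi,\eta]|=2J(\xi,\eta)$ in $\mathfrak{su}(2)$. The second bullet of Theorem 1.1 and Theorem 1.3 will be proved for all solutions to (2.1).

Condition (2.1) is preserved if $\mathbb V$ is replaced by a subspace. It is also preserved if $a$ is replaced by $x\mapsto\lambda a(p+\lambda x)$ and the connection is pulled back. It implies that

$$\tfrac12\Delta|a(v)|^2\ge|\nabla a(v)|^2+\sum_cJ(a_c,a(v))^2 . \tag{2.2}$$

Define $K_v$ by using $a(v)$ in (1.2). Since $|a(v)|^2$ is subharmonic, $K_v$ is non-decreasing and

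$$|a(v)|\le c_0K_v(r)\quad\text{on }B_{3r/4}. \tag{2.3}$$

Given two sections $b_1,b_2$ of $E$, define

$$w(x,y)=\max\Big(\langle b_1(x),\xi\rangle\langle b_2(y),\eta\rangle-\langle b_2(x),\xi\rangle\langle b_1(y),\eta\rangle\Big), \tag{2.4}$$

the maximum being over unit vectors $\xi\in E_x$ and $\eta\in E_y$. Thus $w$ is the operator norm of $b_1(x)\otimes b_2(y)-b_2(x)\otimes b_1(y)$. It is continuous, and $w(x,x)=J(b_1,b_2)(x)$. It is unchanged when a constant matrix from $SL(2;\mathbb R)$ acts on $(b_1,b_2)$.

### b) The Hessian of a determinant

For an $n\times n$ matrix $P$, let $\mathfrak s(P)$ denote the sum of its $n-1$ smallest singular values. For a function of $(x,y)\in\mathbb R^n\times\mathbb R^n$, let $\nabla_x\nabla_y$ denote the $n\times n$ matrix of mixed second derivatives, and let $\Delta=\Delta_x+\Delta_y$.

**Lemma 2.1**: *Let $W(x,y)=f_1(x)g_2(y)-f_2(x)g_1(y)$, with $f_i,g_i$ smooth, locally defined real functions. Let $\psi$ be smooth and positive. At a positive local maximum of $W/\psi$,*
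$$\frac{\Delta W}{W}\le\frac{\Delta\psi}{\psi}-2\,\mathfrak s(\nabla_x\nabla_y\ln\psi).$$

***Proof of Lemma 2.1***: Let $\mathcal H$ be the Hessian of $\ln\psi-\ln W$ at the maximum. It is non-negative. Its trace is $\Delta\psi/\psi-\Delta W/W$, because the gradients of $\ln\psi$ and $\ln W$ agree there.

Choose orthonormal bases $\{e_j\}$ and $\{e'_j\}$ that give the singular value decomposition of the mixed block $\mathcal H_{xy}$. Evaluate $\mathcal H$ on $(e_j,-e_j')$ and sum over $j$. This shows that the trace of $\mathcal H$ is at least twice the sum of the singular values of $\mathcal H_{xy}$.

A direct calculation gives
$$\nabla_x\nabla_y\ln W=W^{-2}\,(f_1\nabla f_2-f_2\nabla f_1)\otimes(g_1\nabla g_2-g_2\nabla g_1).$$
So $\mathcal H_{xy}$ differs from $\nabla_x\nabla_y\ln\psi$ by a matrix of rank at most one. By Weyl's inequality, the $j$-th largest singular value of $\mathcal H_{xy}$ is at least the $(j+1)$-st largest singular value of $\nabla_x\nabla_y\ln\psi$. The lemma follows. □

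The lemma will be used with functions of $d=|x-y|$. Suppose that $\phi=\phi(d)$ has $\phi>0$, $\phi'>0$ and $\phi''\le0$. Where $d>0$, the singular values of $\nabla_x\nabla_y\ln\phi$ are $\phi'/(d\phi)$, repeated $n-1$ times, and $(\phi'/\phi)^2-\phi''/\phi$. Also $\Delta\phi=2\phi''+2(n-1)\phi'/d$. Therefore

$$\frac{\Delta\phi}{\phi}-2\,\mathfrak s(\nabla_x\nabla_y\ln\phi)=2\max\Big\{\frac{\phi''}{\phi},\ \ \frac{2\phi''}{\phi}+\frac{\phi'}{d\,\phi}-\Big(\frac{\phi'}{\phi}\Big)^2\Big\}. \tag{2.5}$$

### c) The behavior of w near the diagonal

**Proposition 2.2**: *Suppose that $\Delta b_i=Mb_i$ for $i=1,2$ on a closed ball $B$ of radius $r$, with $\langle M\xi,\xi\rangle\ge0$ for all $\xi$. Suppose that $J(b_1,b_2)\le\mu$ on $B$ and that $w\le S$ on $B\times B$. If $x$ and $y$ lie in the concentric ball of radius $r/2$, then*
$$w(x,y)\le c_0\Big(\mu+S\,\frac{|x-y|}{r}\Big).$$

***Proof of Proposition 2.2***: Rescale the coordinates and the sections so that $B=B_1$ and $S=1$. It is enough to treat $0<\mu\le1$. The proof has three steps.

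<u>Step 1</u>: Put $\sigma=\sqrt d\in[0,\sqrt2]$, and define
$$\zeta(\sigma)=\sqrt\mu+\sigma-\tfrac14\sigma^2,\qquad\phi(d)=\zeta(\sigma)^2.$$
With a dot denoting the $\sigma$ derivative, $\ddot\zeta=-\frac12$ and $0<\dot\zeta\le\zeta/\sigma$ and $\zeta\le2$. Also $\frac14d\le\phi\le2(\mu+d)$ and $d\phi'/\phi=\sigma\dot\zeta/\zeta\le1$. The two entries in the maximum in (2.5) are
$$\frac1{2d}\Big(\frac{\ddot\zeta}{\zeta}-\frac{\dot\zeta}{\zeta^2}\Big(\frac\zeta\sigma-\dot\zeta\Big)\Big)\qquad\text{and}\qquad\frac{\ddot\zeta}{d\,\zeta}.$$
Hence $\phi''<0$, and (2.5) is at most $-1/(4d)$.

<u>Step 2</u>: Let $\rho(x)=1-|x|^2$ and $\psi=\phi(d)\rho(x)^{-2}\rho(y)^{-2}$. Let $\rho_0$ be the smaller of $\rho(x)$ and $\rho(y)$. The mixed Hessians of $\ln\psi$ and $\ln\phi$ are equal, and
$$\frac{\Delta\psi}\psi-\frac{\Delta\phi}\phi=(\rho^2\Delta\rho^{-2})(x)+(\rho^2\Delta\rho^{-2})(y)-\frac{4\phi'}{d\,\phi}\big\langle x-y,\nabla\ln\rho(x)-\nabla\ln\rho(y)\big\rangle .$$
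Since $\rho$ is concave, the Hessian of $\ln\rho$ is bounded by $c_0\rho_0^{-2}$ on the segment from $x$ to $y$. The right hand side is therefore at most $c_0\rho_0^{-2}$. Thus, off the diagonal,

$$\frac{\Delta\psi}{\psi}-2\,\mathfrak s(\nabla_x\nabla_y\ln\psi)\le-\frac1{4d}+\frac{c_0}{\rho_0^2}. \tag{2.6}$$

<u>Step 3</u>: The function $w/\psi$ extends continuously to $B_1\times B_1$ and vanishes on the boundary. Let $m$ be its maximum. It suffices to prove that $m\le c_0$, so assume that $m>1$. Since $w\le\mu\le\psi$ on the diagonal, the maximum occurs at an interior point $(x,y)$ with $x\ne y$.

Choose $\xi,\eta$ that realize the maximum in (2.4). Extend them by parallel transport along the rays from $x$ and from $y$ respectively. Then $\nabla\xi$ and $\Delta\xi$ vanish at $x$, and likewise for $\eta$ at $y$. Define $W$ as in Lemma 2.1 using $f_i=\langle b_i,\xi\rangle$ and $g_i=\langle b_i,\eta\rangle$. Then $W\le w$, with equality at $(x,y)$. So $W/\psi$ has a maximum there.

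The maximizing property of $\xi$ says that $g_2(y)b_1(x)-g_1(y)b_2(x)=w(x,y)\,\xi$. Hence $\Delta_xW=w\langle M\xi,\xi\rangle\ge0$ at $(x,y)$. Likewise $\Delta_yW\ge0$. Lemma 2.1 and (2.6) now give $\rho_0^2\le c_0d$. Therefore $m\le\rho_0^2/\phi\le4\rho_0^2/d\le c_0$. □

## 3. Pointwise bounds on $a\wedge a$

Proposition 2.2 uses only the sign of $M$. The full strength of (2.1) gives a bound for $w$ on the diagonal.

**Proposition 3.1**: *Suppose that $a$ obeys (2.1), that $u,v\in\mathbb V$ are orthonormal, and that $B$ is the closed ball of radius $r$ about $p$. Then*
$$J(a(u),a(v))^{3/2}(p)\le\frac{c_0}{r}\,\sup_B|a(u)|\,\sup_B|a(v)| .$$

In this section, $J$ denotes the function $J(a(u),a(v))$, and $w$ is defined by the pair $a(u),a(v)$.

### a) The function w cannot stay bounded

The next lemma is a local version of the argument in Section 4 of [T].

**Lemma 3.2**: *If $J(p)=1$ and $w(\cdot,p)\le C$ on the ball of radius $R$ about $p$, then $\ln R\le c_0C^4$.*

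***Proof of Lemma 3.2***: Note that $C\ge1$, and assume that $R>1$. Choose $P\in SL(2;\mathbb R)$ that takes $(a(u),a(v))$ to a pair $b=(b_1,b_2)$ which is orthonormal at $p$. Taking $\eta=b_1(p)$ and $\eta=b_2(p)$ in (2.4) shows that $|b_i|\le C$ on the ball.

Let $Q$ be the matrix with entries $\langle b_i,b_j\rangle$, so that $\det Q=J^2$. Then
$$\sum_i\big(J(a(u),b_i)^2+J(a(v),b_i)^2\big)=\operatorname{trace}(P^TP)\,J^2\ge2\det Q.$$
So (2.2) implies that

$$\Delta\operatorname{trace}Q\ge2\big(|\nabla b|^2+\det Q\big). \tag{3.1}$$

Fix $s\in[1,R]$, and let a bar denote the average over the radius $s$ ball about $p$. Each constant linear combination of $b_1,b_2$ has subharmonic squared norm, so $\overline Q\ge Q(p)=\mathbb I$. The least eigenvalue of $Q$ is at most $(\det Q)^{1/2}$. Hence $1\le(\det Q)^{1/2}+|Q-\overline Q|$ at each point. Square this, average, and use the Poincaré inequality and (3.1):
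$$1\le2\,\overline{\det Q}+c_0C^2s^2\,\overline{|\nabla b|^2}\le c_0C^2s^2\,\overline{\Delta\operatorname{trace}Q}.$$

Let $m(s)$ be the average of $\operatorname{trace}Q$ over the radius $s$ sphere about $p$. Then $m'(s)=\frac sn\overline{\Delta\operatorname{trace}Q}\ge(c_0C^2s)^{-1}$. Since $0\le m\le2C^2$, integrating from 1 to $R$ proves the lemma. □

### b) Proof of Proposition 3.1

Assume that $J(p)>0$. Let $S$ be the maximum of $w$ on $B\times B$; this is at most $2\sup_B|a(u)|\sup_B|a(v)|$. Let $p'$ maximize $(r-|x-p|)J^{3/2}(x)$ on $B$, and set $s=\frac12(r-|p'-p|)$. Then $rJ^{3/2}(p)\le2sJ^{3/2}(p')$, and $J\le2J(p')$ on the radius $s$ ball about $p'$. It is enough to prove that
$$sJ^{3/2}(p')\le c_0S .$$

The rescaling from Section 2a divides $s$ by $\lambda$ and multiplies $J$ and $S$ by $\lambda^2$. It preserves this inequality, so assume that $J(p')=1$. Then $S\ge1$. Proposition 2.2 with $\mu=2$ gives $w(\cdot,p')\le c_0$ on the ball of radius $s/(2S)$ about $p'$. Lemma 3.2 then gives $s/(2S)\le c_0$. □

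## 4. Proof of Theorem 1.1

*Part 1*: Fix $p\in B_{r/2}$. The linear map $v\mapsto a(v)(p)$ has rank at most 3. So there is an orthonormal basis of $\mathbb V$ in which at most three components of $a(p)$ are non-zero. Apply Proposition 3.1 to each pair of these on the radius $r/4$ ball about $p$. Since $K_v\le K$ for unit vectors $v$, the first bullet follows from (2.3).

*Part 2*: Suppose that $a$ obeys (2.1), and that $r_j^{-1}K^2(r_j)\to0$ for some sequence $r_j\to\infty$. Let $u,v$ be orthonormal. Proposition 3.1 and (2.3), with $j\to\infty$, show that $J(a(u),a(v))$ is identically zero. Proposition 2.2 then applies with $\mu=0$. For fixed $x,y$ and large $j$ it gives
$$w(x,y)\le c_0\,r_j^{-1}K^2(r_j)\,|x-y|.$$
Hence $a(u)(x)\otimes a(v)(y)=a(v)(x)\otimes a(u)(y)$ for all $x$ and $y$.

If $a$ is not identically zero, choose $y$ and $\eta\in E_y$ so that $v_c=\langle a_c(y),\eta\rangle$ defines a unit vector $v$. Let $u$ be a unit vector orthogonal to $v$, and contract the preceding identity with $\eta$. The result is $a(u)(x)=0$ for all $x$. So $a=v\,\Phi$ with $\Phi=a(v)$. □

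## 5. The Kapustin-Witten equations: Proof of Theorem 1.2

*Part 1*: This part recalls the fiducial solution and checks the stated bounds. Consider the equation

$$\Delta\ell=4\big(e^{2\ell}-|z|^2e^{-2\ell}\big) \tag{5.1}$$

for a real function $\ell$ on $\mathbb C$. The function $\ell_+=\frac14\ln(1+|z|^2)$ is a supersolution, because $\Delta\ell_+=(1+|z|^2)^{-2}\le4(1+|z|^2)^{-1/2}$.

The function $\frac12\ln|z|$ solves (5.1) where $z\ne0$, and $|z|^2-2$ is a subsolution where $|z|\le1$. Let $\ell_-$ be the larger of these two where $|z|\le1$, and let it be $\frac12\ln|z|$ elsewhere. This is a Lipschitz weak subsolution with $\ell_-\le\ell_+$. The method of sub- and supersolutions on ever larger disks gives a smooth solution on $\mathbb C$ with $\ell_-\le\ell\le\ell_+$.

With $\sigma_3=\operatorname{diag}(1,-1)$, set
$$\varphi=\begin{pmatrix}0&e^{\ell}\\ ze^{-\ell}&0\end{pmatrix},\qquad a=\varphi\,dz-\varphi^*d\bar z,\qquad A=\tfrac12(\partial\ell-\bar\partial\ell)\,\sigma_3 .$$
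Then $\bar\partial_A\varphi=0$, which gives $d_Aa=0$ and $d_A{*a}=0$. Moreover,
$$F_A=-\tfrac14\Delta\ell\;\sigma_3\,dz\wedge d\bar z,\qquad a\wedge a=-\big(e^{2\ell}-|z|^2e^{-2\ell}\big)\sigma_3\,dz\wedge d\bar z .$$
So (1.4) holds, and $a\wedge a\neq0$ at $z=0$. The bounds on $|a|^2$ follow from $|a|^2=2(e^{2\ell}+|z|^2e^{-2\ell})$ and $|z|\le e^{2\ell}\le(1+|z|^2)^{1/2}$.

The pull-back to $\mathbb R^n$ also obeys (1.4). It obeys (1.1) because (1.4) gives
$$\Delta a_b=\nabla_c\nabla_ba_c=[(F_A)_{cb},a_c]=[a_c,[a_b,a_c]].$$

*Part 2*: Suppose that $(A,a)$ is as in the second bullet. By Theorem 1.1, $a=\Phi\,dx_4$ after a rotation. The third equation in (1.3) says that $\nabla_4\Phi=0$. The self-dual and anti-self-dual parts of $d_Aa=\sum_{j\le3}\nabla_j\Phi\,dx_j\wedge dx_4$ have equal norms. If $\tau\in\{0,1\}$, then one of them vanishes, so $\nabla_Aa=0$.

If $\tau\in(0,1)$, the remaining calculation is as in [T] and [NO]. The first two equations in (1.3) say that $F_A=\alpha_\tau d_Aa+\beta_\tau{*d_Aa}$. The connection $\hat A=A-\alpha_\tau a$ therefore has $F_{\hat A}=\beta_\tau{*d_{\hat A}a}$ and $\nabla_{\hat A}\Phi=\nabla_A\Phi$. In particular, $F_{\hat A}$ has no $dx_4$ component. So $\hat A$ and $\Phi$ are independent of $x_4$ in a gauge where $\hat A_4=0$. The equation for $F_{\hat A}$ is then the monopole equation for $(\hat A,\beta_\tau\Phi)$ on $\mathbb R^3$. □

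## 6. Proof of Theorem 1.3

Let $\gamma$ denote the measure $(2\pi)^{-n/2}e^{-|x|^2/2}dx$, and let $L=\Delta-x\cdot\nabla$. This operator is symmetric with respect to $\gamma$. Section 6a proves an inequality for pairs of nearly collinear sections. Section 6b shows that the three pairs formed from three components of $a$ cannot all be nearly extremal for it.

### a) An inequality for the Gaussian measure

The next lemma is a relative of the Friedland-Hayman inequality [FH].

**Lemma 6.1**: *Let $f_1,f_2$ be smooth, compactly supported sections of a vector bundle with metric connection over $\mathbb R^n$. Suppose that they are orthonormal in $L^2(\gamma)$ and that $J(f_1,f_2)\le\mu$ with $\mu>0$. Then*
$$\int\big(|\nabla f_1|^2+|\nabla f_2|^2\big)\,d\gamma\ge1-c_0\mu^{1/4}.$$

***Proof of Lemma 6.1***: It is enough to treat small $\mu$. The proof has two steps.

<u>Step 1</u>: Let $f=f_1+if_2$, and let $q=|f_1|^2-|f_2|^2+2i\langle f_1,f_2\rangle$ be its complex bilinear square. Then
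$$\int q\,d\gamma=0,\qquad|f|^4=|q|^2+4J(f_1,f_2)^2,\qquad|dq|\le2|f||\nabla f|.$$
In particular, $|q|\le|f|^2\le|q|+2\mu$. Choose $\eta>0$ so that $\eta^2$ lies in $[\sqrt\mu,2\sqrt\mu]$ and is a regular value of $|q|$. The set $\Omega=\{|q|>\eta^2\}$ is bounded and has smooth boundary.

The two square roots of $q$ define a flat real line bundle $\mathcal I$ on $\overline\Omega$, and $\sqrt q$ is a section of $\mathcal I\otimes\mathbb C$. Define sections $t_1,t_2$ of $\mathcal I$ by
$$t=t_1+it_2=(1-\eta|q|^{-1/2})\sqrt q .$$
These vanish on $\partial\Omega$. The map $z\mapsto(1-\eta/|z|)z$ has differential of norm at most 1 where $|z|\ge\eta$. Hence, on $\Omega$,
$$|\nabla t|^2\le\frac{|dq|^2}{4|q|}\le(1+2\sqrt\mu)|\nabla f|^2 .$$

If $t$ is extended by zero, then $|t^2-q|\le2\eta|q|^{1/2}$ on $\mathbb R^n$. So the $L^2(\gamma)$ Gram matrix of $t_1,t_2$ is within $c_0\eta$ of the identity. Let $\lambda_1\le\lambda_2$ be the first two Dirichlet eigenvalues of $-L$ on sections of $\mathcal I$ over $\Omega$. The variational characterization of $\lambda_1+\lambda_2$ now gives
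$$\int|\nabla f|^2d\gamma\ge(1-c_0\mu^{1/4})(\lambda_1+\lambda_2).$$

<u>Step 2</u>: It remains to prove that $\lambda_1+\lambda_2\ge1$. Let $e_1,e_2$ be corresponding orthonormal eigensections. They are smooth up to the boundary. The function $W=e_1(x)e_2(y)-e_2(x)e_1(y)$ is defined up to sign, and it is not identically zero. When extended by zero, $|W|$ is a compactly supported Lipschitz function that vanishes on the diagonal.

Given $\beta\in(0,1)$, the function $|W|/|x-y|^\beta$ therefore has a positive maximum at a point of $\Omega\times\Omega$ with $x\ne y$. Trivialize $\mathcal I$ near $x$ and $y$ so that $W>0$ there. At this point $(x\cdot\nabla_x+y\cdot\nabla_y)W=\beta W$, and so $\Delta W=(\beta-\lambda_1-\lambda_2)W$.

For $\phi=d^\beta$, the expression in (2.5) is $2\beta(\beta-1)d^{-2}$, which is negative. Lemma 2.1 gives $\lambda_1+\lambda_2>\beta$. Now let $\beta\to1$. □

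### b) Three components

Suppose that no $\delta$ works for all solutions to (2.1). Then for each integer $k\ge6$, there is a solution to (2.1) with $\dim\mathbb V=3$, with $v\mapsto a(v)$ injective, and with $\liminf_{r\to\infty} r^{-1/2-1/k}K(r)=0$. The five parts below derive a contradiction.

*Part 1*: This part chooses a length scale for the $k$-th solution. Fix a smooth, radial function $\chi$ with $0\le\chi\le1$ that equals 1 on $B_1$ and has support in $B_2$. Put $\chi_k(x)=\chi(x/k)$. Define a quadratic form on $\mathbb V$ by
$$T_r(v)=\int\chi_k^2(x)\,|a(v)|^2(rx)\,d\gamma(x).$$
It is non-decreasing in $r$, it is positive definite for large $r$, and its eigenvalues are at most $c_0K^2(2kr)$. So $\mathcal F(r)=r^{-3-6/k}\det T_r$ has lim-inf zero.

It follows that there are arbitrarily large $r$ with

$$\mathcal F(\Lambda r)\le\mathcal F(r)\quad\text{for all }\Lambda\in[1,8k]. \tag{6.1}$$

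Indeed, suppose that (6.1) fails for all $r\ge r_0$, where $\mathcal F(r_0)>0$. Given $R>r_0$, let $r$ maximize $\mathcal F$ on $[r_0,R]$. Then $8kr>R$. Since $\det T_r$ is non-decreasing, $\mathcal F(R)\ge(8k)^{-4}\mathcal F(r)\ge(8k)^{-4}\mathcal F(r_0)$. This contradicts the vanishing of the lim-inf.

Take a large $r$ obeying (6.1). Let $v_1,v_2,v_3$ be an orthogonal basis of $\mathbb V$ that is orthonormal for $T_r$. Define $b_i(x)=a(v_i)(rx)$, using the pulled back bundle and connection.

For $\Lambda\in[1,8k]$, the eigenvalues of $T_{\Lambda r}$ relative to $T_r$ are at least 1, and their product is at most $\Lambda^4$. Hence $T_{\Lambda r}\le\Lambda^4T_r$. The mean value inequality then bounds $|b|^2$ by $c_0\Lambda^4$ on $B_{\Lambda/2}$, and so

$$|b(x)|\le c_0(1+|x|)^2\quad\text{on }B_{4k}. \tag{6.2}$$

By Proposition 3.1 and (6.2), $J(b_i,b_j)^{3/2}\le c_0(|v_i||v_j|)^{1/2}k^4r^{-1}$ on $B_{2k}$. With $k$ fixed, the lengths $|v_i|$ stay bounded as $r\to\infty$, because $T_r$ is non-decreasing. So $r$ can be chosen to obey both (6.1) and

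$$J(b_i,b_j)\le1/k\quad\text{on }B_{2k}. \tag{6.3}$$

*Part 2*: Let $f_i=\chi_kb_i$. These sections are orthonormal in $L^2(\gamma)$. Their dependence on $k$ is not indicated. For $v\in\mathbb R^3$, let $f(v)$ denote the corresponding linear combination.

By (6.1), $\mathcal F'(r)\le0$. This says that
$$3+\frac6k\ \ge\int\chi_k^2\;x\cdot\nabla|b|^2\,d\gamma=\int\big(\chi_k^2\,\Delta|b|^2-|b|^2L(\chi_k^2)\big)\,d\gamma .$$
Meanwhile, $\Delta|b|^2\ge2|\nabla b|^2$, and
$$\int|\nabla f|^2d\gamma=\int\big(\chi_k^2|\nabla b|^2-|b|^2\chi_kL\chi_k\big)\,d\gamma.$$
The terms with derivatives of $\chi_k$ are supported where $k\le|x|\le2k$, so their integrals tend to zero by (6.2). Therefore $\limsup_{k\to\infty}\int|\nabla f|^2d\gamma\le\frac32$.

Fix any orthonormal basis of $\mathbb R^3$. By Lemma 6.1 and (6.3), any two of its vectors contribute at least $1-o(1)$ to this integral. It follows that

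$$\lim_{k\to\infty}\int|\nabla f(v)|^2d\gamma=\tfrac12|v|^2\quad\text{for all }v\in\mathbb R^3. \tag{6.4}$$

*Part 3*: This part shows that each single $f(v)$ is asymptotically stationary. Fix a smooth, compactly supported function $\theta$ and vector field $X$. For small $\epsilon$, let $f_\epsilon$ be $1+\epsilon\theta$ times the pull-back of $f$ by $x\mapsto x+\epsilon X(x)$. The bundle and connection are pulled back too.

For a unit vector $v$, put
$$h_k=|f(v)|^2,\qquad\nu_{k,\alpha\beta}=\langle\nabla_\alpha f(v),\nabla_\beta f(v)\rangle,\qquad e_k=\nu_{k,\alpha\alpha}-\tfrac12h_k .$$
The derivative at $\epsilon=0$ of $\int(|\nabla f_\epsilon(v)|^2-\frac12|f_\epsilon(v)|^2)\,d\gamma$ is

$$\mathcal S_k(v)=\int\Big(2\theta e_k-h_kL\theta+2\nu_{k,\alpha\beta}\,\partial_\alpha X_\beta-e_k\,(\operatorname{div}X-x\cdot X)\Big)d\gamma . \tag{6.5}$$

Let $u,v$ be orthonormal. Let $G_\epsilon$ and $D_\epsilon$ be the $2\times2$ Gram matrices in $L^2(\gamma)$ of $f_\epsilon(u),f_\epsilon(v)$ and of their covariant derivatives. After a change of variables, their entries are integrals of quadratic expressions in $f$ and $\nabla f$. The coefficients are smooth in $\epsilon$, independent of $k$, and independent of $\epsilon$ outside a compact set. So the first two $\epsilon$-derivatives of $G_\epsilon$ and $D_\epsilon$ are bounded uniformly in $k$. Since $G_0=\mathbb I$ and, by (6.4), $D_0\to\frac12\mathbb I$,
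$$\operatorname{trace}(G_\epsilon^{-1}D_\epsilon)=1+\epsilon\big(\mathcal S_k(u)+\mathcal S_k(v)\big)+\mathcal O(\epsilon^2)+o(1).$$
Here $\mathcal O(\epsilon^2)$ is uniform in $k$, and $o(1)$ refers to $k\to\infty$.

For fixed small $\epsilon$, apply Lemma 6.1 to the orthonormal pair $G_\epsilon^{-1/2}(f_\epsilon(u),f_\epsilon(v))$. By (6.3), the left hand side has lim-inf at least 1. Letting $\epsilon$ tend to zero from both sides gives $\mathcal S_k(u)+\mathcal S_k(v)\to0$. This holds for all three pairs from an orthonormal basis of $\mathbb R^3$, and therefore

$$\lim_{k\to\infty}\mathcal S_k(v)=0\quad\text{for each unit vector }v. \tag{6.6}$$

The integrals of $h_k$ and $|\nu_k|$ are bounded uniformly in $k$. So (6.6) extends by approximation to all $\theta$ and $X$ of Schwartz class.

*Part 4*: Let $Q_k$ be the matrix with entries $\langle f_i,f_j\rangle$. By (6.2) and (6.4), $|Q_k|\le c_0(1+|x|)^4$, and $\{Q_k\}$ is bounded in $W^{1,2}$ on each ball. Pass to a subsequence that converges almost everywhere. Its limit $Q$ has $\int Q\,d\gamma=\mathbb I$.

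Choose a point $p$ of convergence with $Q(p)\ne0$. By (6.3), $Q(p)$ has rank one. Let $u$ be a unit vector in its image and $v$ a unit vector in its kernel. This $v$ is used from now on. Put $h=\langle v,Qv\rangle=\lim h_k$, so that $\int h\,d\gamma=1$.

For large $k$, $f=b$ on the radius 2 ball about $p$. Apply Proposition 2.2 there to $f(u),f(v)$. For $|x-p|\le1$ it gives
$$|f(v)(x)|\,|f(u)(p)|-|f(u)(x)|\,|f(v)(p)|\le w(x,p)\le C\big(k^{-1}+|x-p|\big),$$
with $C$ independent of $k$. Let $k\to\infty$, and use the bound on $Q_k$ where $|x-p|\ge1$. The result, with a new $C$, is

$$h(x)\le C\big(|x-p|^2+|x-p|^4\big)\quad\text{almost everywhere.} \tag{6.7}$$

*Part 5*: This part shows that (6.6) does not allow $h$ to vanish so fast. The calculation is a Gaussian form of the frequency monotonicity of Almgren [A] and Poon [P].

For $s>0$, let $m=m_s$ be the Mehler kernel
$$m_s(x)=(1-e^{-2s})^{-n/2}\exp\Big(\frac{|x|^2}2-\frac{|x-e^{-s}p|^2}{2(1-e^{-2s})}\Big).$$
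This is a Schwartz function of $x$. It obeys $\partial_sm=Lm$, and the Hessian of $\ln m$ is $-(e^{2s}-1)^{-1}\mathbb I$. Let $H(s)=\int hm_s\,d\gamma$, which is smooth and positive. The measure $m_s\gamma$ is Gaussian with mean $e^{-s}p$ and covariance $(1-e^{-2s})\mathbb I$. So (6.7) gives

$$\lim_{s\to\infty}H(s)=1\qquad\text{and}\qquad H(s)=\mathcal O(s)\ \text{ as }s\to0. \tag{6.8}$$

Pass to a subsequence so that the measures $\nu_{k,\alpha\beta}\gamma$ converge weakly to finite measures $\nu_{\alpha\beta}$. Put
$$e=\nu_{\alpha\alpha}-\tfrac12h\gamma,\qquad I=\int m^{-1}\partial_\alpha m\,\partial_\beta m\,d\nu_{\alpha\beta}.$$
Use (6.6) with $(\theta,X)$ equal to $(m,0)$, $(Lm,0)$ and $(0,\nabla m)$. This gives, respectively,
$$H'+H=2\int m\,d\nu_{\alpha\alpha},\qquad H''=2\int Lm\,de,\qquad\int Lm\,de=2I-\frac2{e^{2s}-1}\int m\,d\nu_{\alpha\alpha}.$$

Also, $H'$ is the limit of $-2\int\partial_\alpha m\,\langle f(v),\nabla_\alpha f(v)\rangle\,d\gamma$. So $(H')^2\le4HI$ by the Cauchy-Schwarz inequality. Together these imply that
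$$H''\ge\frac{(H')^2}H-\frac2{e^{2s}-1}(H'+H).$$
Equivalently, the function $N=(1-e^{-2s})(1+H'/H)$ is non-decreasing.

If $N$ were ever greater than 1, then $H$ would grow exponentially, contrary to (6.8). Thus $N\le1$. This says that $(1-e^{-2s})^{-1/2}H$ is non-increasing. Its limit as $s\to\infty$ is 1, so $H(s)\ge(1-e^{-2s})^{1/2}$. For small $s$ this contradicts (6.8), which proves Theorem 1.3. □

## 7. Harmonic maps and other groups: Proofs of Theorems 1.4 and 1.5

***Proof of Theorem 1.4***: Take $E=\Psi^*TY$, $\mathbb V=\mathbb R^n$ and $a_c=\partial_c\Psi$. Differentiating the harmonic map equation gives $\Delta a_b=R(a_c,a_b)a_c$, where $R$ is the curvature tensor of $Y$. The sectional curvature bound then says that (2.1) holds with $M\xi=R(a_c,\xi)a_c$.

The Hessian comparison theorem gives $\Delta\operatorname{dist}(\Psi,\Psi(0))^2\ge2|a|^2$. Integrate this against a cut-off function, and use the monotonicity of $K$:
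$$K^2(r)\le c_0r^{-n}\int_{B_{2r}}|a|^2\le c_0r^{-2}\mathcal D(4r)^2 .$$

Under the first bullet's hypothesis, Part 2 of Section 4 shows that $\Psi$ depends on only one linear coordinate. It is then a geodesic in that coordinate. Under the second bullet's hypothesis, Section 6 shows that $d\Psi$ annihilates a fixed subspace of codimension at most 2. □

***Proof of Theorem 1.5***: Equation (1.1) decouples according to the splitting of $\mathfrak g$ into its center and its simple ideals. So the first assertion follows from Theorem 1.1.

A compact simple Lie algebra of rank at least 2 contains $\mathfrak{su}(3)$ or $\mathfrak{so}(5)$. (Take two adjacent nodes of the Dynkin diagram, and note that $\mathfrak g_2\supset\mathfrak{su}(3)$.) It is therefore enough to construct examples for these two algebras. This takes three parts.

*Part 1*: The construction needs three elements $Z,h_1,h_2$ of $\mathfrak g$ with two properties.

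- The operator $-\mathrm{ad}_Z^2$ is the orthogonal projection to the complement $\mathfrak p$ of the centralizer $\mathfrak k$ of $Z$.
- If $h_j=k_j+p_j$ with $k_j\in\mathfrak k$ and $p_j\in\mathfrak p$, then $[h_1,h_2]=0$ and $[k_1,k_2]\neq0$.

For $\mathfrak{su}(3)$, take $Z=\frac i3\operatorname{diag}(1,1,-2)$. Take $h_1,h_2$ to be $i$ times the traceless parts of the projections to the orthogonal vectors $(1,0,1)$ and $(1,1,-1)$.

For $\mathfrak{so}(5)=\Lambda^2\mathbb R^5$, take $Z=e_4\wedge e_5$, $h_1=e_1\wedge(e_3+e_4)$ and $h_2=e_2\wedge(e_3-e_4)$.

*Part 2*: With $\chi$ as in Section 6b, let $\omega=\chi\,(x_1dx_2-x_2dx_1)$ and $A=Z\omega$. The 1-form $\omega$ is coclosed and compactly supported. Minimize
$$\int_{B_R}\big(|\nabla_Aa|^2+|[a_1,a_2]|^2\big)$$
among pairs $a=(a_1,a_2)$ that equal $h=(h_1,h_2)$ on $\partial B_R$. Radial projection to the ball $\{|a|\le|h|\}$ increases neither term. So there is a minimizer with $|a|\le|h|$. It obeys (1.1), and it is smooth by elliptic regularity.

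Comparison with the constant $h$ bounds the minimum independently of $R$. Since $A$ has compact support, this bounds the $L^2$ norm of $d(a-h)$, and thus the $L^{2n/(n-2)}$ norm of $a-h$. A subsequential limit as $R\to\infty$ is a smooth, bounded solution to (1.1) with $a-h\in L^{2n/(n-2)}$.

The same method gives a bounded function $f$ with $\Delta f=|\omega|^2f$ and $f-1\in L^{2n/(n-2)}$. It is not constant. It is unique, because a non-negative subharmonic function in $L^{2n/(n-2)}$ is zero. So $f$ is invariant under rotations of the $(x_1,x_2)$ plane, and $\langle\omega,df\rangle=0$. It follows that $k_j+fp_j$ is annihilated by $\nabla_A^\dagger\nabla_A$.

*Part 3*: Suppose that $[a_1,a_2]$ is identically zero. Then $\nabla_A^\dagger\nabla_Aa_j=0$. So $|a_j-k_j-fp_j|$ is subharmonic and in $L^{2n/(n-2)}$, and hence zero. Since $[\mathfrak k,\mathfrak p]\subset\mathfrak p$ and $[h_1,h_2]=0$, the $\mathfrak k$ component of $[a_1,a_2]$ is then $(1-f^2)[k_1,k_2]$. This is not identically zero, which is a contradiction. □
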